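\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Sharp symmetry principles]{Sharp symmetry principles for evolutionary partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three principles of Bruell, Ehrnstr\"om, Geyer and Pei describe the solutions of an evolution equation that are reflection symmetric in all of space and at all times: depending on the parity of the equation they are steady, have a fixed axis, or are constant in space. We determine how much symmetry is needed for these conclusions. For the first principle, including nonlocal equations, systems and higher dimensions, three incommensurate instants of symmetry suffice if the solution is localised or periodic. Without boundary conditions $q+3$ rationally independent instants suffice, where $q$ is the number of reflected variables. For non-degenerate local equations of order $n$ in one dimension, all three principles hold as soon as the odd derivatives up to order $3n-2$, $2n-1$ and $3n-1$, respectively, vanish along one continuous curve; here no uniqueness is assumed. All these numbers are optimal. For the Korteweg--de Vries equation on the line, any two instants of symmetry suffice.
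\end{abstract}

\maketitle

\section{Introduction}

This article concerns the amount of spatial symmetry that forces rigidity upon a solution of
\begin{equation}\label{E-general}
P(D)u_t=F(D,u),
\end{equation}
where $D=-\ii\p_x$, $P(D)$ is a Fourier multiplier, and $F$ is a translation invariant operator which may be nonlinear and nonlocal. The unknown may be vector-valued, and $x=(x',x'')$ with $x'\in\R^q$; the variable $x''$ may be absent. For $a,\la\in\R^q$ let
\[
T_af(x)=f(x'-a,x''),\qquad R_\la f(x)=\Sigma f(2\la-x',x''),
\]
where $\Sigma$ is a fixed matrix with $\Sigma^2=\mathrm{Id}$, usually the identity. We call $t$ an \emph{instant of symmetry} of $u$ if $R_\la u(t)=u(t)$ for some \emph{axis} $\la$. We call $u$ \emph{steady} if $u(t)=T_{ct}\varphi$ for some profile $\varphi$ and some $c\in\R^q$.

Ehrnstr\"om, Holden and Raynaud \cite{EHR} discovered that, for local equations in which $P$ and $F$ have opposite parity, a solution that is symmetric at all times about a $C^1$ axis is steady. Bruell, Ehrnstr\"om, Geyer and Pei \cite{BEGP} named this principle (P1) and extended it to nonlocal equations, higher dimensions and systems. They added a principle (P2), by which equal parities lead to a fixed axis, and a principle (P3), by which the symmetric solutions of certain equations of mixed parity are constant in space. Related work treats weak solutions and particular models \cite{Geyer,PXZ24,PXZ25}. For water waves it is enough to impose the symmetry on the surface profile and the horizontal surface velocity \cite{Kog,Stan}. In all these results symmetry is assumed on a whole interval of time and for all values of the reflected variable. We show that either assumption can be reduced to finitely many conditions, and we find their exact number.

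As in \cite{BEGP}, we leave the functional-analytic setting open. A solution is a continuous curve of distributions, defined on an interval $I$ and belonging to a class, classical or weak, with the following properties.
\begin{itemize}
\item[(H1)] Being a solution is a local property in time. It is preserved by translations in time, by each $T_a$, and by $u\mapsto R_0u(-\,\cdot)$.
\item[(H2)] Two solutions on an interval $[t_0,t_1)$ that agree at $t_0$ coincide.
\end{itemize}
The parity assumption of (P1) says that $P(D)R_0=\pm R_0P(D)$ and $F(D,R_0f)=\mp R_0F(D,f)$, with a choice of sign for each equation of a system. This makes \eqref{E-general} invariant under the last map in (H1), while (H2) is the uniqueness assumption of (P1). We say that $f$ is \emph{localised} if $T_af\to0$ in distributions as $|a|\to\infty$, and \emph{periodic} if $T_af=f$ for all $a$ in a lattice of rank $q$.

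\begin{theorem}[Principle (P1) for finitely many instants]\label{T-instants}
Assume {\rm(H1)} and {\rm(H2)}. A solution $u$ is steady in each of the following cases.
\begin{itemize}
\item[(i)] It has instants of symmetry $t_0,\dots,t_{q+2}$ such that $t_1-t_0,\dots,t_{q+2}-t_0$ are linearly independent over $\Q$.
\item[(ii)] It is localised or periodic at some time, and has instants of symmetry $t_0,t_1,t_2$ such that $t_1-t_0$ and $t_2-t_0$ are linearly independent over $\Q$.
\end{itemize}
Both statements are sharp: for each finite set of times containing no such configuration, there is an equation with a solution of the respective kind that is symmetric at all these times and is not steady.
\end{theorem}

In one dimension the numbers of instants are thus four and three. The instants may lie arbitrarily far apart, and no relation between their axes is assumed. Every uncountable set of times contains a configuration as in (i), so the theorem implies steadiness in all the versions of (P1) in \cite{EHR,BEGP}, with no regularity of the axis. The proof starts from a classical fact of reversible dynamics: an orbit that is symmetric twice is periodic up to a group action, see \cite{Dev,LW}.

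In our second result the symmetry is assumed on a time interval, but only at one point in space and only to finite order. Consider
\begin{equation}\label{E-local}
u_t=F[u]:=F(u,\p_xu,\dots,\p_x^nu),\qquad n\ge2,
\end{equation}
where $x\in\R$, $u$ takes values in an open convex set $\mathcal O\subset\R^d$, and $F(p_0,\dots,p_n)$ is smooth on $\mathcal O\times(\R^d)^n$. We assume that
\begin{equation}\label{E-nondeg}
\frac{\p F}{\p p_n}(p)=\rho(p)A,\qquad \rho>0,
\end{equation}
with a constant invertible matrix $A$ that is diagonalisable over $\C$. For a scalar equation this just means that $\p F/\p p_n\ne0$. As in \cite{BEGP}, $F$ is \emph{even} or \emph{odd} if $F(p_0,-p_1,p_2,-p_3,\dots)$ equals $F(p)$ or $-F(p)$, respectively. Given an open interval $I$, a continuous function $\la\colon I\to\R$ and $0<r\le\infty$, let
\[
\Omega=\{(t,x)\colon t\in I,\ |x-\la(t)|<r\}.
\]
We call $u\in C^\infty(\Omega)$ \emph{symmetric to order $N$} if
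\[
\p_x^ju(t,\la(t))=0\qquad\text{for all $t\in I$ and all odd $j\le N$.}
\]

\begin{theorem}[Principles (P1)--(P3) for symmetry of finite order]\label{T-jets}
Let $u\in C^\infty(\Omega)$ solve \eqref{E-local}, and assume \eqref{E-nondeg}.
\begin{itemize}
\item[(P1)] Let $n$ and $F$ be odd. If $u$ is symmetric to order $3n-2$, then $u(t,x)=\varphi(x-ct)$ in $\Omega$. Unless $u$ is constant, $\la$ is affine with slope $c$.
\item[(P2)] Let $n$ and $F$ be even. If $u$ is symmetric to order $2n-1$, then $u(t,x)=u(t,2\la(t)-x)$ in $\Omega$. Moreover, $\la$ is constant on each open interval of times $t$ at which $u(t,\cdot)$ is non-constant.
\item[(P3)] Let $n$ be even, $d=1$, and $F[u]=(f(u))_x+F_2[u]$ with $F_2$ even and $f''$ nowhere zero. If $u$ is symmetric to order $3n-1$, then $u$ is independent of $x$.
\end{itemize}
For every real-analytic scalar equation of one of these types, the corresponding statement fails, for some $\Omega$, if the highest odd derivative is dropped from the hypothesis.
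\end{theorem}

No uniqueness or boundary condition is assumed here, and $r=\infty$ is allowed. For example, a smooth solution of the Korteweg--de Vries (KdV) equation is steady during any period of time in which its third, fifth and seventh derivatives vanish at one continuously moving crest. For some of the equations listed in \cite{BEGP} the orders are as follows, where an asterisk indicates positive solutions.
\begin{itemize}
\item[(P1)] Order $7$: KdV type, Hirota--Satsuma, Dym$^*$, Rosenau--Hyman$^*$. Order $13$: Kawahara, Kaup--Kupershmidt, Sawada--Kotera.
\item[(P2)] Order $3$: heat, Kolmogorov--Petrovsky--Piskunov, nonlinear Schr\"odinger, porous medium$^*$. Order $7$: Cahn--Hilliard, thin film$^*$.
\item[(P3)] Order $5$: Burgers. Order $11$: Kuramoto--Sivashinsky.
\end{itemize}
Unlike Theorem~\ref{T-instants}, Theorem~\ref{T-jets} does not extend to general nonlocal equations; see Remark~\ref{R-limits}.

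The breathers of the modified KdV equation show that two instants are not enough in Theorem~\ref{T-instants}\,(ii). For the KdV equation itself they are.

\begin{theorem}[Principle (P1) for two instants]\label{T-KdV}
Let $u\in C(I;H^4(\R))$ be a real solution of
\begin{equation}\label{E-KdV}
u_t=6uu_x-u_{xxx}
\end{equation}
with two distinct instants of symmetry. Then either $u=0$, or there are $c>0$ and $x_0\in\R$ such that
\begin{equation}\label{E-soliton}
u(t,x)=-\tfrac c2\sech^2\big(\tfrac{\sqrt c}{2}(x-x_0-ct)\big).
\end{equation}
\end{theorem}

The point is to classify the solutions that are periodic in time up to a translation. For rapidly decaying data this can be read off from the inverse scattering transform \cite{GGKM}, and Mu\~noz and Ponce \cite{MP} exclude non-trivial exactly periodic solutions in $H^4(\R)\cap L^2(x^4\,dx)$. Our argument allows a translation and needs no weight.

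Theorem~\ref{T-instants} is proved in Section~\ref{S-instants}, which also contains the examples showing its sharpness. Section~\ref{S-jets} is devoted to Theorem~\ref{T-jets}, and Section~\ref{S-KdV} to the KdV equation.

\section{Finitely many instants}\label{S-instants}

\subsection{The general principle}

Assume (H1) and (H2). Reversing time in (H2) and using continuity, we see that two solutions on an interval coincide as soon as they agree at one instant. We shall also use the identities
\[
R_\mu R_\la=T_{2(\mu-\la)},\qquad T_aR_\la=R_{\la+a/2}.
\]
The following lemma is the reflection argument of reversible dynamics \cite{Dev,LW}, arranged so that no existence theory is needed.

\begin{lemma}\label{L-reflect}
Let $u$ be a solution on $I$.
\begin{itemize}
\item[(a)] If $s$ is an instant of symmetry with axis $\la$, then $u(2s-t)=R_\la u(t)$ whenever $t,2s-t\in I$. If such a $t$ is an instant of symmetry, so is $2s-t$.
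\item[(b)] If two interior points of $I$ are instants of symmetry, then $u$ extends to a solution on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $t\mapsto R_\la u(2s-t)$ is a solution that agrees with $u$ at $s$. Furthermore, if $f$ has the axis $\mu$, then $R_\la f$ has the axis $2\la-\mu$. This proves (a).

For (b), let $s_0<s_1$ be the two instants and $\la_0,\la_1$ their axes. Put $\theta=2(s_1-s_0)$ and $a=2(\la_1-\la_0)$. For $t\in[s_0,s_1]$ and $k\in\Z$, define
\[
\tilde u(t+k\theta)=T_{ka}u(t),\qquad \tilde u(2s_0-t+k\theta)=T_{ka}R_{\la_0}u(t).
\]
For $k=1$ the second formula reads $\tilde u(2s_1-t)=R_{\la_1}u(t)$. Hence the definitions agree where they overlap, and by (a) we have $\tilde u=u$ near $s_0$ and near $s_1$. Near any time, $\tilde u$ is therefore obtained from $u$ by the operations in (H1). So it is a solution on $\R$, and it equals $u$ on $I$ by uniqueness.
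\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-instants}, (i) and (ii)]
In both cases there are instants of symmetry $s<s'<s''$ with unequal gaps. Reflecting the nearer neighbour of $s'$ through $s'$, we obtain a second instant of symmetry in $(s,s'')$. By Lemma~\ref{L-reflect} we may assume that $I=\R$. Then
\[
H=\{(\tau,a)\in\R\times\R^q\colon u(t+\tau)=T_au(t)\text{ for all }t\in\R\}
\]
is a closed subgroup of $\R^{1+q}$. Let $\Theta\subset\R$ be its projection onto the first coordinate. If $\la_j$ is an axis at the instant $t_j$, Lemma~\ref{L-reflect}\,(a) gives
\[
u(t+2(t_j-t_0))=R_{\la_j}u(2t_0-t)=R_{\la_j}R_{\la_0}u(t)=T_{2(\la_j-\la_0)}u(t).
\]
Therefore
\begin{equation}\label{E-Theta}
2(t_j-t_0)\in\Theta\qquad\text{for all }j.
\end{equation}

Like every closed subgroup of $\R^{1+q}$, the group $H$ is a direct sum $H_0\oplus\Gamma$, where $H_0$ is a linear subspace that is open in $H$, and $\Gamma$ is free abelian of rank at most $q+1$. Suppose that $u$ is not steady. Then $H_0$ contains no vector $(1,c)$, since otherwise $u(\tau)=T_{c\tau}u(0)$ for all $\tau$. Thus
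\begin{equation}\label{E-H0}
H_0\subset\{0\}\times\R^q.
\end{equation}
It follows that $\Theta$ is generated by $q+1$ numbers. In case (i) this contradicts \eqref{E-Theta}.

In case (ii), \eqref{E-Theta} shows that $\Theta$ is dense in $\R$, so there are $(\tau_k,a_k)\in H$ with $0\ne\tau_k\to0$. We claim that the $a_k$ can be taken bounded. If $u(t_*)$ is periodic with lattice $\Lambda$, then $\{0\}\times\Lambda\subset H$ by uniqueness, and we reduce $a_k$ modulo $\Lambda$. This includes the case $u(t_*)=0$. If $u(t_*)$ is localised and non-zero, then
\[
T_{a_k}u(t_*)=u(t_*+\tau_k)\to u(t_*)\neq0,
\]
so no subsequence of $a_k$ tends to infinity. This proves the claim.

Passing to a subsequence, we have $(\tau_k,a_k)\to(0,a)\in H$. The elements $(\tau_k,a_k-a)$ of $H$ tend to zero and so eventually lie in $H_0$. Since $\tau_k\ne0$, this contradicts \eqref{E-H0}.
\end{proof}

\begin{remark}
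The last argument shows that $\Theta$ is discrete. Thus the instants of symmetry of a localised or periodic solution on $\R$ that is not steady lie in an arithmetic progression.
\end{remark}

\begin{example}[Equations of Whitham type]
Consider $u_t+(f(u)+Lu)_x=0$ on the line or the circle, where $f$ is smooth and $L$ has a real, even symbol of polynomial growth. Real solutions in $C(I;H^s)$, with $s$ large, satisfy (H1). They satisfy (H2) by the $L^2$ energy estimate, because $\p_xL$ is skew-symmetric. Hence such a solution of the Whitham or the Benjamin--Ono equation that is symmetric at the times $0$, $1$ and $\sqrt2$ is a travelling wave.
\end{example}

\subsection{Sharpness}

The next two examples complete the proof of Theorem~\ref{T-instants}. Let $S$ be a finite set of times, translated so that $0\in S$.

\begin{example}[Quasi-periodic solutions]\label{Ex-qp}
If $S$ contains no configuration as in (i), it generates a free abelian group of rank at most $q+1$. Then $S\subset\tau_0\Z+\dots+\tau_q\Z$ for some rationally independent $\tau_0,\dots,\tau_q$. Put $k=(\tau_1,\dots,\tau_q)/\tau_0$ and $\omega=\pi/\tau_0$, and let
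\[
u(t,x)=\cos(k\cdot x-\omega t)+\sum_{j=1}^q\cos x_j,\qquad x\in\R^q.
\]
This function solves $u_t=\gamma(\p_{x_1}^3+\p_{x_1})u$ with $\gamma=\omega/(k_1^3-k_1)$, an equation whose tempered solutions satisfy (H1) and (H2). For integers $m_j$, it is symmetric at the time $m_0\tau_0+\dots+m_q\tau_q$ about the axis $\pi(m_1,\dots,m_q)$. It is not steady, since the last $q$ terms would force $c=0$.
\end{example}

\begin{example}[Periodic solutions and breathers]
If $S$ contains no configuration as in (ii), then $S\subset\tau_0\Z$ for some $\tau_0>0$. Taking $k=(2,0,\dots,0)$ in Example~\ref{Ex-qp}, we get a periodic solution that is even at all these times and is not steady.

For a localised example, take the breather
\[
u(t,x)=2\sqrt2\,\p_x\arctan\frac{\sin(x-2t)}{\cosh(x+2t)}
\]
of the equation $u_t+(u_{xx}+u^3)_x=0$, see \cite{MP}. At $t=m\pi/4$, $m\in\Z$, it is symmetric about $x=-2t$, where it takes the value $(-1)^m2\sqrt2$. A non-zero localised function has at most one axis, so $u$ is not steady. The scaling $u\mapsto\beta u(\beta^3t,\beta x)$ turns the spacing $\pi/4$ into any $\tau_0$.
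\end{example}

\section{Symmetry of finite order}\label{S-jets}

For a fully symmetric solution, the equation splits into an even and an odd part, one governing the shape and the other the speed. This is used in \cite{PXZ24}, following earlier work of Pei; see also the proof of (P3) in \cite{BEGP}. We perform the splitting on a finite Taylor expansion at the axis, and then spread the conclusion by unique continuation.

\subsection{Unique continuation}

The results of this subsection are of a known type. The first is a special case of Tr\`eves' inequality \cite{Treves}, and the second is a variant of the theorem of Saut and Scheurer \cite{SS}. We include proofs because we need systems, variable leading coefficients and curves that are merely continuous.

\begin{lemma}\label{L-Carleman}
Let $\alpha\in\C\setminus\{0\}$, $y_*\in\R$ and $\tau>0$, and put $\|Z\|_\tau^2=\iint|Z|^2e^{\tau(y-y_*)^2}\,dy\,dt$. If $Z(t,y)$ has compact support and $Z_t,Z,\dots,\p_y^nZ$ are continuous, then
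\[
|\alpha|(2\tau)^{(n-j)/2}\|\p_y^jZ\|_\tau\le\|Z_t-\alpha\p_y^nZ\|_\tau,\qquad 0\le j<n.
\]
\end{lemma}

\begin{proof}
Let $y_*=0$, and write $|\cdot|_\tau$ for the weighted norm in $y$ alone. For $\zeta\in\C$, the operator
\[
B=e^{\tau y^2/2}(\p_y-\zeta)e^{-\tau y^2/2}=\p_y-\tau y-\zeta
\]
satisfies $B^*B=BB^*+2\tau$. Hence
\begin{equation}\label{E-first}
|(\p_y-\zeta)h|_\tau\ge\sqrt{2\tau}\,|h|_\tau,\qquad h\in C^1_c(\R).
\end{equation}
Given $\sigma\in\C$, write $X^n-\sigma=\prod_{i=1}^n(X-\zeta_i)$. Differentiating this identity $n-j$ times shows that $X^j$ is the average of all products of $j$ of the $n$ factors. For each such product we apply \eqref{E-first} to the $n-j$ missing factors. This gives
\[
(2\tau)^{(n-j)/2}|\p_y^jh|_\tau\le|(\p_y^n-\sigma)h|_\tau,\qquad h\in C^n_c(\R).
\]
The lemma follows by taking the Fourier transform in $t$, with $\sigma=\ii\omega/\alpha$ at the frequency $\omega$, and using Plancherel's theorem.
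\end{proof}

\begin{lemma}\label{L-UC}
Let $n\geq 2$, let $A$ be as in \eqref{E-nondeg}, and let $w\in C^\infty(\Omega)$ solve
\begin{equation}\label{E-linear}
w_t=\rho(t,x)A\p_x^nw+\sum_{j<n}B_j(t,x)\p_x^jw
\end{equation}
with smooth coefficients and $\rho>0$. If $\p_x^jw(t,\la(t))=0$ for $0\le j\le n$ and all $t\in I$, then $w=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)\in\Omega$ with $x_0>\la(t_0)$; the other side is treated by reflection. Let $Z=w$ for $x>\la(t)$ and $Z=0$ otherwise. By \eqref{E-linear}, $w_t$ also vanishes on the curve. Hence $Z$ is $C^1$, has continuous $x$-derivatives up to order $n$, and solves \eqref{E-linear}.

Choose $x_-<\la(t_0)$, $x_+>x_0$ and $\delta>0$ such that $Q=[t_0-\delta,t_0+\delta]\times[x_-,x_+]$ lies in $\Omega$, and $\la(t)>x_-$ for $|t-t_0|\le\delta$. Then $Z=0$ near the side $x=x_-$ of $Q$. Introduce the coordinate
\[
y(t,x)=\int_{x_-}^x\rho(t,s)^{-1/n}\,ds+K(t-t_0)^2,
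\]
and fix numbers $y(t_0,x_0)<y_1<y_2<y_*<y(t_0,x_+)$, independently of $K$. By first decreasing $\delta$ and then taking $K$ large, we arrange that $y>y_*$ on the other three sides of $Q$. In the coordinates $(t,y)$, the operator $\p_x$ becomes $\rho^{-1/n}\p_y$ and $\p_t$ becomes $\p_t+y_t\p_y$. Since $n\ge2$, it follows that
\[
|Z_t-A\p_y^nZ|\le C\sum_{j<n}|\p_y^jZ|\qquad\text{on }Q.
\]

Let $\chi(y)$ be smooth, equal to $1$ for $y\le y_2$ and to $0$ for $y\ge y_*$. Then $\chi Z$ vanishes near $\p Q$, and we extend it by zero. Diagonalise $A$ and apply Lemma~\ref{L-Carleman} to each component. The terms containing derivatives of $\chi$ are bounded and supported in $y_2\le y\le y_*$. Thus, for $\tau\ge1$,
\[
\sqrt\tau\sum_{j<n}\|\p_y^j(\chi Z)\|_\tau\le C\sum_{j<n}\|\p_y^j(\chi Z)\|_\tau+Ce^{\tau(y_*-y_2)^2/2},
\]
with $C$ independent of $\tau$. For large $\tau$ the sum on the right can be absorbed, and we obtain
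\[
e^{\tau(y_*-y_1)^2/2}\|Z\|_{L^2(Q\cap\{y<y_1\})}\le Ce^{\tau(y_*-y_2)^2/2}.
\]
Letting $\tau\to\infty$ shows that $Z=0$ in $Q\cap\{y<y_1\}$. In particular, $w(t_0,x_0)=0$.
\end{proof}

If $u$ solves \eqref{E-local}, then $u_x$ and $u_t+cu_x$, with $c$ constant, solve an equation of the form \eqref{E-linear}. So does the difference of two solutions, as one sees by integrating the derivative of $F$ along a segment and using \eqref{E-nondeg}.

\subsection{The three principles}

Let $F=F_{\rm even}+F_{\rm odd}$ be the decomposition of $F$ into its even and odd parts. For a solution $u$ we put
\[
b_j(t)=\p_x^ju(t,\la(t)),\qquad G=\{t\in I\colon b_j(t)\ne0\text{ for some }1\le j\le n+1\}.
\]
The functions $b_j$ are continuous, so $G$ is open. We also let
\[
v(t,x)=u(t,\la(t)+x),\qquad V(t,x)=\tfrac12\big(v(t,x)+v(t,-x)\big).
\]
In what follows, $O(x^k)$ refers to the limit $x\to0$ at a fixed time.

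\begin{lemma}\label{L-split}
Let $u$ be symmetric to an odd order $N\ge n+1$.
\begin{itemize}
\item[(a)] If $t$ is an interior point of $I\setminus G$, then $u(t,\cdot)$ is constant.
\item[(b)] On $G$ the function $\la$ is smooth, and with $c=\dot\la$ one has
\begin{align}
V_t-F_{\rm even}[V]&=O(x^{N+2-n}),\label{E-even}\\
cV_x+F_{\rm odd}[V]&=O(x^{N+2-n}).\label{E-odd}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{L-UC} for $w=u_x$. For (b), let $b_m(t_0)\ne0$ with $1\le m\le n+1$. Then $m$ is even, so $\p_x^{m-1}u(t,\la(t))=0$ for all $t$. Since $\la$ is continuous, the implicit function theorem, applied to a suitable component, shows that $\la$ is smooth near $t_0$. Hence, for $t\in G$,
\begin{equation}\label{E-moving}
v_t=c(t)v_x+F[v].
\end{equation}
By assumption, $v-V$ is $x^{N+2}$ times a smooth function. Therefore $V_t=cV_x+F[V]+O(x^{N+2-n})$. The functions $V_t$ and $F_{\rm even}[V]$ are even in $x$, while $V_x$ and $F_{\rm odd}[V]$ are odd. Separating the two parts gives \eqref{E-even} and \eqref{E-odd}.
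\end{proof}

In all three parts of Theorem~\ref{T-jets} we have $N\ge n+1$. For $t\in G$, let $m$ be the least $j\ge1$ with $b_j(t)\ne0$. Then $m$ is even, $m\le n+1$, and
\begin{equation}\label{E-m}
V=b_0+\frac{b_m}{m!}x^m+O(x^{m+2}).
\end{equation}
Note also that $\p_x^jV(t,0)=b_j(t)$ for $j\le N+1$.

\begin{proof}[Proof of Theorem~\ref{T-jets} (Principle (P1))]
Here $F_{\rm even}=0$ and $N+2-n=2n$. By \eqref{E-even}, the functions $b_0,\dots,b_{2n-1}$ are constant on each component of $G$. They are continuous on $I$, and $2n-1\ge n+1$, so each component of $G$ is closed in $I$. Hence $G=\emptyset$ or $G=I$.

If $G=\emptyset$, then $u_x=0$ by Lemma~\ref{L-split}\,(a). Since $F$ is odd, $u_t=F(u,0,\dots,0)=0$, and $u$ is constant.

Let $G=I$, so that $m$ is independent of $t$. If $m=n+1$, then $b_1=\dots=b_n=0$. Differentiating \eqref{E-odd} once at $x=0$ then gives $\rho Ab_{n+1}=0$, which is impossible. As $m$ is even and $n$ is odd, we conclude that $m\le n-1$. Differentiating \eqref{E-odd} $m-1$ times at $x=0$ yields
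\[
c(t)\,b_m=-\p_x^{m-1}\big(F[V]\big)(t,0).
\]
The right-hand side is a function of $b_0,\dots,b_{n+m-1}$, and these are constant because $n+m-1\le2n-2$. Thus $c$ is constant.

Now $w=u_t+cu_x$ solves an equation of the form \eqref{E-linear}, and $\p_x^jw(t,\la(t))=\dot b_j(t)=0$ for $j\le n$. By Lemma~\ref{L-UC}, $w=0$ in $\Omega$. This means that $v_t=0$, so $u$ is steady with speed $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-jets} (Principle (P2))]
Now \eqref{E-odd} reads $cV_x=O(x^{n+1})$. Since $m\le n$, \eqref{E-m} shows that $c=0$ on $G$. Over each component of $G$, the function $u(t,2\la-x)$ is therefore a second solution. Its $x$-derivatives up to order $n$ agree with those of $u$ on the axis, so by Lemma~\ref{L-UC}
\begin{equation}\label{E-sym}
u(t,x)=u(t,2\la(t)-x)
\end{equation}
for $t\in G$. By Lemma~\ref{L-split}\,(a), \eqref{E-sym} also holds for $t$ in the interior of $I\setminus G$. By continuity it holds in all of $\Omega$.

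Let $J$ be an open interval of times at which $u(t,\cdot)$ is non-constant. Then $G\cap J$ is dense in $J$ by Lemma~\ref{L-split}\,(a). Given $t_0\in J$, choose $x_0$ with $u_x(t_0,2\la(t_0)-x_0)\ne0$. The implicit function theorem, applied to a component of \eqref{E-sym} at $x=x_0$, shows that $\la$ is smooth near $t_0$. Its derivative vanishes on a dense subset of $J$, so $\la$ is constant on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-jets} (Principle (P3))]
Suppose that $t\in G$. Then \eqref{E-odd} reads
\[
(c+f'(V))V_x=O(x^{2n+1}).
\]
By \eqref{E-m}, the left-hand side vanishes to the exact order $m-1$ if $c+f'(b_0)\ne0$. Otherwise it vanishes to the exact order $2m-1$, because $f''(b_0)\ne0$. Both are impossible, since $m\le n$. Hence $G=\emptyset$, and Lemma~\ref{L-split}\,(a) applies.
\end{proof}

\subsection{Sharpness}

The counterexamples are obtained by prescribing the motion of the axis together with Cauchy data on it.

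\begin{proof}[Proof of the last statement of Theorem~\ref{T-jets}]
Let $F$ be scalar and real-analytic, let $N$ be the order in the theorem, and fix $b\in\mathcal O$. For small $t$ we choose analytic functions $c,b_0,\dots,b_n$ as follows.
\begin{itemize}
\item For (P1), let $(b_0,\dots,b_n)=(b,0,\dots,0,1,0)$ and $c(t)=t$.
\item For (P2) and (P3), let $(b_1,\dots,b_n)=(0,\dots,0,1)$, and let $b_0$ solve $\dot b_0=F(b_0,0,\dots,0,1)$ with $b_0(0)=b$. Take $c=1$ for (P2) and $c=-f'(b_0)$ for (P3).
\end{itemize}
In each case $\dot b_0=cb_1+F(b_0,\dots,b_n)$; for (P1) this holds because $F$ is odd. By \eqref{E-nondeg}, equation \eqref{E-moving} can be solved for $\p_x^nv$ near these values. The Cauchy--Kovalevskaya theorem gives an analytic solution $v$ of \eqref{E-moving} on a rectangle centred at the origin, with $\p_x^jv(t,0)=b_j(t)$ for $j\le n$. Put $\la(t)=\int_0^tc(s)\,ds$. Then $u(t,x)=v(t,x-\la(t))$ solves \eqref{E-local} on a set of the form $\Omega$.

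This solution violates the conclusion of the theorem. For (P2) and (P3), $u(t,\cdot)$ is never constant, and for (P2) the axis moves. For (P1), suppose that $u=\varphi(x-c_0t)$. Then $\varphi'(t^2/2-c_0t)=b_1=0$ for all small $t$. Being analytic, $\varphi$ is constant near $0$, contrary to $b_{n-1}=1$.

It remains to show that $u$ is symmetric to order $N-2$. Define $b_j$ for all $j$ as before, and let $\ell$ be the least odd integer with $b_\ell\not\equiv0$; if there is none, we are done. We have $\ell>n$ and $v=V+b_\ell x^\ell/\ell!+O(x^{\ell+2})$. Inserting this into \eqref{E-moving} gives
\begin{equation}\label{E-ell}
V_t-cV_x-F[V]=\frac{\p F}{\p p_n}(b_0,\dots,b_n)\,\frac{b_\ell\,x^{\ell-n}}{(\ell-n)!}+O(x^{\ell-n+1}).
\end{equation}
For (P2) and (P3), the number $\ell-n$ is odd and $V=b_0+O(x^n)$. The odd part of the left-hand side of \eqref{E-ell} is
\[
-V_x=O(x^{n-1})\qquad\text{and}\qquad (f'(b_0)-f'(V))V_x=O(x^{2n-1}),
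\]
respectively. Hence $\ell\ge2n-1$ for (P2), and $\ell\ge3n-1$ for (P3).

For (P1), differentiate \eqref{E-moving} $k$ times at $x=0$, where $1\le k\le n-3$. Since $\dot b_k=0$ and $b_{k+1}=0$, the result expresses $b_{n+k}$ as a function of $b_0,\dots,b_{n+k-1}$ alone. By induction, $b_0,\dots,b_{2n-3}$ are constant. The even part of the left-hand side of \eqref{E-ell} is therefore $V_t=O(x^{2n-2})$. As $\ell-n$ is even, we get $\ell\ge3n-2$.
\end{proof}

\begin{remark}\label{R-limits}
These counterexamples are local, and we do not claim that the orders remain optimal under decay or periodicity conditions.

Theorem~\ref{T-jets} fails for $n=1$, since a solution of $u_t+uu_x=0$ can vanish near an axis without being steady. It also fails for general nonlocal equations. Let $\omega(\xi)$ be smooth, real and odd, equal to $1$ on $[1,2]$ and to $\xi^3$ for large $\xi$. For distinct $\xi_0,\dots,\xi_N\in[1,2]$, the function
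\[
u(t,x)=\sum_{k=0}^N\alpha_k\cos(\xi_kx+t)
\]
solves $u_t=\ii\omega(D)u$. Choose real $\alpha_k$, not all zero, with $\sum_k\alpha_k\xi_k^j=0$ for all odd $j\le N$. Then $u$ is symmetric to order $N$ about $x=0$. At least two $\alpha_k$ are non-zero, so $u$ is not steady.
\end{remark}

\section{The Korteweg--de Vries equation}\label{S-KdV}

Equation \eqref{E-KdV} has a unique solution in $C(\R;H^4(\R))$ for each real datum in $H^4(\R)$, and uniqueness holds on every time interval \cite{BS}. Thus (H1) and (H2) are satisfied and we may take $I=\R$. By the computation leading to \eqref{E-Theta}, Theorem~\ref{T-KdV} is a consequence of the following result.

\begin{proposition}\label{P-KdV}
Let $u\in C(\R;H^4(\R))$ be a real solution of \eqref{E-KdV} such that
\[
u(t+\theta,x+a)=u(t,x)\qquad\text{for all }t,x,
\]
where $\theta>0$ and $a\in\R$. Then $u=0$, or $u$ is of the form \eqref{E-soliton}.
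\end{proposition}

We recall some standard facts about $L=-\p_x^2+u_0$, where $u_0=u(0,\cdot)$ is real and bounded; see \cite{Teschl}. For $\operatorname{Im}z>0$, the equation $L\psi=z\psi$ has non-zero solutions $\psi_\pm$ that are square integrable near $\pm\infty$. They are unique up to factors and linearly independent. For each $x$, the diagonal Green function
\[
g(x,z)=\frac{\psi_+(x)\psi_-(x)}{W},\qquad W=\psi_+\psi_-'-\psi_+'\psi_-,
\]
is analytic in $z$ with $\operatorname{Im}g>0$. It continues analytically to real $z$ below the spectrum of $L$, where it is positive.

Recovering $g$ from its argument is a standard device \cite{Craig,GS}, and so is the invariance of $\psi_\pm$ under the KdV flow, see \cite{EGT}. We combine them with the monodromy over one period.

\begin{proof}[Proof of Proposition~\ref{P-KdV}]
For $z\in\C$, consider the Lax system $\Psi_x=X\Psi$, $\Psi_t=Y\Psi$ for $\Psi=(\psi,\psi_x)^T$, where
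\[
X=\begin{pmatrix}0&1\\u-z&0\end{pmatrix},\qquad
Y=\begin{pmatrix}-u_x&2u+4z\\(2u+4z)(u-z)-u_{xx}&u_x\end{pmatrix}.
\]
The matrices $X_t$ and $Y_x$ are continuous, and the compatibility condition $X_t-Y_x+[X,Y]=0$ is \eqref{E-KdV}. Hence the solutions on $\R^2$ form a two-dimensional space, on which the map $\mathcal M\psi=\psi(\cdot+\theta,\cdot+a)$ acts.

Let $M(x,z)$ be the matrix of $\mathcal M$ in the coordinates $\Psi(0,x)$. It is obtained by integrating the system from $(0,x)$ to $(\theta,x)$ and then to $(\theta,x+a)$. So it is entire in $z$ and real for real $z$. Its characteristic polynomial does not depend on $x$. As $x\to\infty$, the functions $u,u_x,u_{xx}$ tend to zero uniformly for $t\in[0,\theta]$, and so $M$ tends to the corresponding matrix for $u=0$. For $u=0$ and $z=-\kappa^2$, the system has the solutions $\psi=e^{\pm(\kappa x-4\kappa^3t)}$. The eigenvalues of $\mathcal M$ are therefore
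\[
e^{\pm\sigma},\qquad\sigma=a\kappa-4\theta\kappa^3.
\]

Now let $\operatorname{Im}z>0$ and $\operatorname{Re}\kappa>0$, and extend $\psi_\pm$ from $t=0$ to solutions of the system. At $t=0$, the functions $\psi_\pm$ and $\psi_\pm''$ are square integrable near $\pm\infty$, and hence so is $\psi_\pm'$. Since $Y$ is bounded on $[0,\theta]\times\R$, Gr\"onwall's inequality shows that $\psi_\pm(\theta,\cdot)$ is square integrable near $\pm\infty$ as well. By the uniqueness of $\psi_\pm$,
\[
\mathcal M\psi_\pm=\nu_\pm\psi_\pm,\qquad\{\nu_+,\nu_-\}=\{e^\sigma,e^{-\sigma}\}.
\]
The solution with $\Psi(0,x)=(0,1)^T$ is $(\psi_+(0,x)\psi_--\psi_-(0,x)\psi_+)/W$. Applying $\mathcal M$ to it, we find that $M_{12}=(\nu_--\nu_+)g$. Thus $M_{12}^2=4g^2\sinh^2\sigma$, and by analyticity
\begin{equation}\label{E-g}
\kappa\,g(x,z)=\pm\frac{\kappa}{2\sinh\sigma}\,M_{12}(x,z),
\end{equation}
with a sign independent of $z$. The quotient $\kappa/\sinh\sigma$ is even in $\kappa$. Hence \eqref{E-g} continues $\kappa g$ to a meromorphic function of $z\in\C$ which is real on the real axis.

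Fix $x$. We determine the boundary values of $\arg g\in(0,\pi)$. For $z>0$ the number $\kappa$ is imaginary, so $\arg g(x,z+\ii0)=\pi/2$ outside a discrete set. For $z<0$ the function $g$ is real and meromorphic, and by \eqref{E-g} its only possible pole there is $z_0=-a/(4\theta)$. It is positive near $-\infty$. It is also increasing on each interval free of poles, because $\operatorname{Im}g>0$ in the upper half-plane. Consequently, the set of $z<0$ at which $g<0$ is either an interval $(z_0,\mu)$ with $\mu\le0$, or it is empty, in which case we put $\mu=z_0$.

It follows that the arguments of $g$ and of $(z-\mu)/(\kappa(z-z_0))$ are bounded harmonic functions in the upper half-plane with the same boundary values almost everywhere. They coincide, so the two functions differ by a positive factor. In other words,
\begin{equation}\label{E-affine}
\kappa(z-z_0)\,g(x,z)=\alpha(x)z+\beta(x),
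\end{equation}
with $\alpha>0$ and $\beta$ real. Evaluating at two values of $z$ shows that $\alpha,\beta\in C^3(\R)$.

Being a product of two solutions of $L\psi=z\psi$, the function $g(\cdot,z)$ satisfies
\[
g'''=4(u_0-z)g'+2u_0'g.
\]
We insert \eqref{E-affine} and compare the coefficients of $z^2$, $z$ and $1$. This gives, in turn,
\[
\alpha'=0,\qquad 2\beta'=\alpha u_0',\qquad\beta'''=4u_0\beta'+2u_0'\beta.
\]
Hence $\beta=\alpha(2u_0+c)/4$ for a real constant $c$, and the last equation becomes
\[
-cu_0'=6u_0u_0'-u_0'''.
\]
Thus $u_0(x-ct)$ solves \eqref{E-KdV}, and by uniqueness it equals $u$. Finally, two integrations give $(u_0')^2=u_0^2(2u_0+c)$. A non-zero solution of this equation in $H^4(\R)$ exists only for $c>0$, and it is then the profile in \eqref{E-soliton}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
{\sc J.~L. Bona and R.~Smith}, {\em The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A, 278 (1975), pp.~555--601.

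\bibitem{BEGP}
{\sc G.~Bruell, M.~Ehrnstr\"om, A.~Geyer, and L.~Pei}, {\em Symmetric solutions of evolutionary partial differential equations}. arXiv:1704.05483, 2017.

\bibitem{Craig}
{\sc W.~Craig}, {\em The trace formula for Schr\"odinger operators on the line}, Comm. Math. Phys., 126 (1989), pp.~379--407.

\bibitem{Dev}
{\sc R.~L. Devaney}, {\em Reversible diffeomorphisms and flows}, Trans. Amer. Math. Soc., 218 (1976), pp.~89--113.

\bibitem{EGT}
{\sc I.~Egorova, K.~Grunert, and G.~Teschl}, {\em On the Cauchy problem for the Korteweg--de Vries equation with steplike finite-gap initial data I. Schwartz-type perturbations}. arXiv:0812.4003, 2008.

\bibitem{EHR}
{\sc M.~Ehrnstr\"om, H.~Holden, and X.~Raynaud}, {\em Symmetric waves are traveling waves}, Int. Math. Res. Not., 2009 (2009), pp.~4578--4596.

\bibitem{GGKM}
{\sc C.~S. Gardner, J.~M. Greene, M.~D. Kruskal, and R.~M. Miura}, {\em Method for solving the Korteweg--de Vries equation}, Phys. Rev. Lett., 19 (1967), pp.~1095--1097.

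\bibitem{GS}
{\sc F.~Gesztesy and B.~Simon}, {\em The xi function}, Acta Math., 176 (1996), pp.~49--71.

\bibitem{Geyer}
{\sc A.~Geyer}, {\em Symmetric waves are traveling waves for a shallow water equation for surface waves of moderate amplitude}. arXiv:1602.00576, 2016.

\bibitem{Kog}
{\sc F.~Kogelbauer}, {\em On the symmetry of spatially periodic two-dimensional water waves}, Discrete Contin. Dyn. Syst., 36 (2016), pp.~7057--7061.

\bibitem{LW}
{\sc J.~S.~W. Lamb and C.~Wulff}, {\em Reversible relative periodic orbits}, J. Differential Equations, 178 (2002), pp.~60--100.

\bibitem{MP}
{\sc C.~Mu\~noz and G.~Ponce}, {\em Breathers and the dynamics of solutions in KdV type equations}. arXiv:1803.05475, 2018.

\bibitem{PXZ24}
{\sc L.~Pei, F.~Xiao, and P.~Zhang}, {\em On the steadiness of symmetric solutions to two dimensional dispersive models}. arXiv:2401.11953, 2024.

\bibitem{PXZ25}
{\sc L.~Pei, F.~Xiao, and P.~Zhang}, {\em On the steadiness of symmetric solutions to higher order perturbations of KdV}. arXiv:2505.16772, 2025.

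\bibitem{SS}
{\sc J.-C. Saut and B.~Scheurer}, {\em Unique continuation for some evolution equations}, J. Differential Equations, 66 (1987), pp.~118--139.

\bibitem{Stan}
{\sc A.~Stan}, {\em Symmetric water waves with surface tension: traveling wave behavior and maximal horizontal velocity}, Water Waves (2025).

\bibitem{Teschl}
{\sc G.~Teschl}, {\em Mathematical Methods in Quantum Mechanics}, American Mathematical Society, Providence, RI, second~ed., 2014.

\bibitem{Treves}
{\sc F.~Tr\`eves}, {\em Linear Partial Differential Equations with Constant Coefficients}, Gordon and Breach, New York, 1966.

\end{thebibliography}

\end{document}
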